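# A short proof that $L(L_p)$ has $2^{\mathfrak c}$ closed ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Schechtman proved that, for $1<p\neq2<\infty$, the algebras of operators on $L_p(0,1)$ and on Rosenthal's space $\mathfrak X_p$ have exactly $2^{\mathfrak c}$ closed ideals. We derive their theorem from one elementary estimate for a backward shift on a space of matrices. The estimate uses only the triangle inequality, the Cauchy–Schwarz inequality and the parallelogram law.

## 1. Introduction

Write $L_p=L_p(0,1)$ and $\mathfrak c=2^{\aleph_0}$, and let $L(Z)$ be the algebra of bounded operators on a Banach space $Z$. Scalars are real or complex, and ideals are two-sided. We give a new proof of the main theorem of [6].

**Theorem 1 (Johnson–Schechtman).** *Let $1<p\ne2<\infty$. Each of $L(\mathfrak X_p)$ and $L(L_p)$ has exactly $2^{\mathfrak c}$ closed ideals. Each contains an antichain of closed ideals of cardinality $2^{\mathfrak c}$ and a chain of cardinality $\mathfrak c$.*

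Recall the definition of $\mathfrak X_p$ from [9]. For $p>2$, take positive weights $w=(w_i)$ such that $\sum_{w_i<\varepsilon}w_i^{2p/(p-2)}=\infty$ for every $\varepsilon>0$. Then $\mathfrak X_p$ is the sequence space with norm $\max\{\|y\|_p,\|wy\|_2\}$. Up to isomorphism it does not depend on $w$. It is reflexive, being a closed subspace of $\ell_p\oplus\ell_2$. For $1<p<2$ one sets $\mathfrak X_p=\mathfrak X_{p/(p-1)}^*$.

Beyond this definition, our proof uses one classical fact:

**(R)** *For $p>2$, the space $\mathfrak X_p$ is isomorphic to a complemented subspace of $L_p$* (Rosenthal [9]).

For completeness, the appendix derives (R) from Khintchine's inequality and the Riesz–Thorin theorem.

### Previous results

The problem goes back to Pietsch [8]. The complemented subspaces of Bourgain, Rosenthal and Schechtman [1] give $\aleph_1$ closed ideals in $L(L_p)$, and Schlumprecht and Zsák [10] constructed $\mathfrak c$ of them. We know of two earlier proofs that there are $2^{\mathfrak c}$.

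* Johnson and Schechtman [6] prove a criterion involving Hilbert space factorization norms, by an inductive choice of blocks. To apply it they need an operator that is uniformly bounded below on subspaces arbitrarily far from Euclidean. They obtain it from a construction in [5], which approximates $r$-stable variables, with $r\uparrow2$, by sums of three-valued variables. A local duality argument verifies the other hypothesis of the criterion.
* Freeman, Schlumprecht and Zsák [3] prove that $L(\ell_p\oplus\ell_q)$ has $2^{\mathfrak c}$ closed ideals for all $1<p<q<\infty$. This gives the count for $L_p$ and $\mathfrak X_p$ by complementation. Their method combines an inductive extraction of subsequences with estimates on the number of large coordinates that an arbitrary operator can produce. We do not reprove their result on $\ell_p\oplus\ell_q$.

### What is new

The new step is Lemma 2(b). We realize $\mathfrak X_p$ as a space of matrices whose $n$th row has weight $2^{2^n}$, and we shift the rows backwards. The lemma implies that the shift of one row cannot be approximately factored, with bounded factors, through the shift of all the other rows.

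All operators and functionals in the lemma are explicit, and its proof is a direct computation. It needs no stable variables, Banach–Mazur distances, factorization norms, local duality, counting of coordinates or selection of subsequences. **Section 2 is the whole proof of Theorem 1.**

Section 3 is a supplement. It recovers the additional conclusions of [6] on small and large ideals. It also gives $2^{\mathfrak c}$ closed ideals that contain all strictly singular operators, which the ideals constructed in [6] do not.

### What is borrowed

After normalization, our shift is an instance of the diagonal operators between Rosenthal spaces in [5, 6]. We follow [6] in using almost disjoint sets and in estimating earlier and later blocks separately. Averages of matrix coefficients are used to separate ideals in [10, 3]. Cai, Huang and Zhou [2, Proposition 2.1] use normalized traces and sign averaging on blocks of the same kind as ours, in order to rule out approximate factorization through $L_s$. Lemma 2(a) is essentially their bound on the trace.

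## 2. Proof of Theorem 1

Let $2<p<\infty$ until the last paragraph of this section, and let $\mathbb N=\{1,2,\dots\}$.

### The space and the shifts

Put $b_n=2^{2^n}$ for $n\ge0$, so that $b_{n+1}=b_n^2$. For a scalar matrix $x=(x_{n,j})_{n,j\in\mathbb N}$, write $bx=(b_nx_{n,j})$, and let $\|x\|_r$ be the $\ell_r$ norm of the entries of $x$. Let $X$ be the space of matrices with
$$
\|x\|=\max\{\|x\|_2,\ \|bx\|_p\}<\infty .
$$
The substitution $y=bx$ identifies $X$ with $\mathfrak X_p$, since the weights $1/b_n$ tend to zero and each occurs infinitely often. If $e_{n,j}$ denote the matrix units, then
$$
\|e_{n,j}\|=b_n,\qquad |x_{n,j}|\le \|x\|/b_n\quad(x\in X). \tag{1}
$$

For $M\subseteq\mathbb N$, define a contraction $T_M\in L(X)$ by
$$
(T_Mx)_{m,j}=\begin{cases}x_{m+1,j},&m\in M,\\ 0,&m\notin M.\end{cases}
$$
For $n\in\mathbb N$, let $N_n=\lceil b_{n+1}^{2p/(p-2)}\rceil$, and define a linear functional on $L(X)$ by
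$$
\tau_n(B)=\frac1{N_n}\sum_{j=1}^{N_n}(Be_{n+1,j})_{n,j}.
$$

**Lemma 2.** *Let $n\in\mathbb N$, $M\subseteq\mathbb N$ and $A,B\in L(X)$.*

*(a) We have $|\tau_n(B)|\le\|B\|$. If $n\in M$, then $\tau_n(T_M)=1$.*

*(b) If $n\notin M$, then $|\tau_n(AT_MB)|\le 2\|A\|\|B\|/b_{n-1}$.*

*Proof.* Write $N=N_n$. For signs $\varepsilon\in\{-1,1\}^N$, let $u_\varepsilon=N^{-1/2}\sum_{j\le N}\varepsilon_je_{n+1,j}$. Then $\|u_\varepsilon\|_2=1$ and $\|bu_\varepsilon\|_p=b_{n+1}N^{1/p-1/2}\le1$, so $\|u_\varepsilon\|=1$. By Cauchy–Schwarz and the parallelogram law,
$$
\frac1N\sum_{j\le N}\|Be_{n+1,j}\|_2
\le\Big(\frac1N\sum_{j\le N}\|Be_{n+1,j}\|_2^2\Big)^{1/2}
=\Big(\operatorname*{Ave}_\varepsilon\|Bu_\varepsilon\|_2^2\Big)^{1/2}
\le\|B\|. \tag{2}
$$
The left side dominates $|\tau_n(B)|$. If $n\in M$, then $T_Me_{n+1,j}=e_{n,j}$. This proves (a).

Now let $n\notin M$. Every $m\in M$ satisfies
$$
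b_m\le b_{n-1}+\frac{b_{m+1}}{b_{n+1}}.
$$
Indeed, $b_m\le b_{n-1}$ if $m<n$, and $b_{m+1}=b_m^2\ge b_mb_{n+1}$ if $m>n$. The triangle inequality in $\ell_p$ therefore gives $\|bT_Mx\|_p\le b_{n-1}\|x\|_p+\|bx\|_p/b_{n+1}$. Since $\|x\|_p$ and $\|T_Mx\|_2$ are both at most $\|x\|_2$, we get
$$
\|T_Mx\|\le b_{n-1}\|x\|_2+\frac{\|x\|}{b_{n+1}}\qquad(x\in X). \tag{3}
$$
Apply (3) to $x=Be_{n+1,j}$, which has norm at most $b_{n+1}\|B\|$. Using (1) and (2), we obtain
$$
|\tau_n(AT_MB)|
\le\frac{\|A\|}{b_n}\cdot\frac1N\sum_{j\le N}\|T_MBe_{n+1,j}\|
\le\frac{b_{n-1}+1}{b_n}\,\|A\|\|B\|
\le\frac{2\|A\|\|B\|}{b_{n-1}}. \qquad\blacksquare
$$

### The ideals

Let $Z$ be $X$ or $L_p$. By (R), there are operators $V:X\to Z$ and $Q:Z\to X$ with $QV=I_X$. Put $c=\|V\|\|Q\|$. For $S\in L(Z)$, let
$$
\rho_n(S)=\sup\big\{|\tau_n(ASB)| : A\in L(Z,X),\ B\in L(X,Z),\ \|A\|,\|B\|\le1\big\}.
$$
Each $\rho_n$ is a seminorm. It satisfies $\rho_n(S)\le\|S\|$ by Lemma 2(a), and $\rho_n(USU')\le\|U\|\rho_n(S)\|U'\|$ for $U,U'\in L(Z)$ by definition.

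Fix infinite sets $M_t\subseteq\mathbb N$, $t\in\mathbb R$, any two of which have finite intersection. (Enumerate $\mathbb Q$, and let $M_t$ index a sequence of distinct rationals converging to $t$.) For $D\subseteq\mathbb R$, define
$$
\mathcal J_D=\Big\{S\in L(Z):\ \lim_{n\to\infty,\ n\in M_t}\rho_n(S)=0\ \text{ for every }t\in\mathbb R\setminus D\Big\}.
$$
The properties of $\rho_n$ show that $\mathcal J_D$ is a closed ideal. It increases with $D$.

Let $S_t=VT_{M_t}Q$. Since $QS_tV=T_{M_t}$ and $AS_tB=(AV)T_{M_t}(QB)$, Lemma 2 gives
$$
\rho_n(S_t)\ge \frac1c\quad(n\in M_t),\qquad\qquad
\rho_n(S_t)\le \frac{2c}{b_{n-1}}\quad(n\notin M_t).
$$
So $\rho_n(S_t)$ tends to zero along $M_s$ exactly when $s\ne t$. Hence $S_t\in\mathcal J_D$ if and only if $t\in D$, and therefore
$$
\mathcal J_D\subseteq\mathcal J_{D'}\iff D\subseteq D'.
$$

The half-lines $D=(-\infty,s)$ give a chain of $\mathfrak c$ closed ideals. The sets
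$$
D=E\cup\{-t:\ t>0,\ t\notin E\},\qquad E\subseteq(0,\infty),
$$
give an antichain of $2^{\mathfrak c}$ closed ideals. Since $Z$ is separable, $L(Z)$ has only $\mathfrak c$ elements, and so it has at most $2^{\mathfrak c}$ ideals. This proves Theorem 1 for $p>2$.

Finally, $Z$ is reflexive, so $S\mapsto S^*$ is an isometric anti-isomorphism of $L(Z)$ onto $L(Z^*)$. It preserves closed ideals and inclusions. This proves Theorem 1 for $1<p<2$. $\blacksquare$

## 3. Supplement: small and large ideals

An operator is *strictly singular* if it is bounded below on no infinite-dimensional subspace. These operators form a closed ideal $\mathcal S$ of $L(Z)$. A space is *Hilbertian* if it is isomorphic to a Hilbert space.

In this section only, we use the standard fact that $\ell_2$ does not embed into $\ell_p$ for $p\neq2$, and two further classical results.

* (Kadec–Pełczyński [7]) For $2<p<\infty$, every non-Hilbertian closed subspace of $L_p$ contains a copy of $\ell_p$ that is complemented in $L_p$.
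* (Weis [11]) For $1<p<\infty$, an operator on $L_p$ is strictly singular if and only if its adjoint is. The same then holds on complemented subspaces of $L_p$.

**Proposition 3.** *Let $1<p\neq2<\infty$, and let $Z$ be $\mathfrak X_p$ or $L_p$. Then $L(Z)$ has $2^{\mathfrak c}$ closed ideals of each of the following kinds:*

*(a) ideals contained in $\mathcal S$;*

*(b) ideals that contain a projection onto a copy of $\ell_2$, contain no projection with non-Hilbertian range, and do not contain $\mathcal S$;*

*(c) ideals containing $\mathcal S$.*

Parts (a) and (b) are due to Johnson and Schechtman [6]. We have not seen (c) stated elsewhere.

*Proof.* By duality and Weis's theorem we may assume $p>2$. We keep the notation of Section 2.

(a) Let $P_n$ be the coordinate projection of $X$ onto $E_n=\operatorname{span}\{e_{n,j}:j\le N_n\}$. Following an idea of [6], put $Y=(\sum_nE_n)_{\ell_p}$. The map $R:X\to Y$, $Rx=(P_nx)_n$, is bounded, because
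$$
\sum_n\|P_nx\|^p\le\|x\|_2^p+\|bx\|_p^p .
$$

The embedding in the appendix maps $E_n$ into the functions measurable with respect to a finite algebra of sets. Those functions form an isometric copy of some $\ell_p^k$. Thus the identities of the $E_n$ factor uniformly through spaces $\ell_p^k$, and $I_Y$ factors through $\ell_p$.

The first column of $X$ is a complemented copy of $\ell_p$, since $\sum_{n\ge1} b_n^{-2}\le1$ gives $\|x\|_2\le\|bx\|_p$ there. Hence there are operators $W:Y\to Z$ and $W':Z\to Y$ with $W'W=I_Y$. Put
$$
S_t'=WRT_{M_t}Q=(WRQ)S_t .
$$

If $t\in D$, then $S_t'\in\mathcal J_D$. For the converse, let $\pi_n:Y\to E_n\subseteq X$ be the $n$th coordinate map. For $n\in M_t$,
$$
\tau_n(\pi_nW'S_t'V)=\tau_n(P_nT_{M_t})=1,
$$
so $\rho_n(S'_t)\ge(\|W'\|\|V\|)^{-1}$. Thus $S'_t\in\mathcal J_D$ if and only if $t\in D$.

Suppose $RT_{M_t}$ is bounded below on an infinite-dimensional closed subspace $F\subseteq X$. Then so is $T_{M_t}$. The complement of $M_t$ is infinite, and (3) with a large $n\notin M_t$ shows that $\|\cdot\|$ and $\|\cdot\|_2$ are equivalent on $F$. Then $\ell_2$ embeds into $Y$, hence into $\ell_p$, which is impossible. So every $S'_t$ is strictly singular, and the ideals $\mathcal J_D\cap\mathcal S$ are distinct.

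(b) On the $n$th row of $X$ we have $\|x\|_2\le\|x\|\le b_n\|x\|_2$. So the coordinate projection $P$ onto the first row has range isomorphic to $\ell_2$. Also $P=T_{\{1\}}B$, where $B\in L(X)$ moves the first row to the second and annihilates the other rows. By Lemma 2(b), $\rho_n(VPQ)\to0$. Thus every $\mathcal J_D$ contains the projection $VPQ$.

Let $D\neq\mathbb R$ and pick $t\notin D$. The operator $S_t'$ is strictly singular and lies outside $\mathcal J_D$. It factors through $\ell_p$, so by the Kadec–Pełczyński theorem it factors through every projection on $Z$ with non-Hilbertian range. Hence $\mathcal J_D$ contains no such projection.

(c) Let $\mathcal K_D$ be the set of $S\in L(Z)$ such that $\tau_n(ASB)\to0$ along $M_t$ for every $t\notin D$ and every fixed $A\in L(Z,X)$ and $B\in L(X,Z)$. As in Section 2, Lemma 2 shows that $\mathcal K_D$ is a closed ideal and that $S_t\in\mathcal K_D$ if and only if $t\in D$. It remains to show that $\tau_n(U)\to0$ for every strictly singular $U\in L(X)$.

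Suppose that $|\tau_n(U)|\ge\delta>0$ for infinitely many $n$. For each such $n$, (2) gives a vector $v_n$ supported on row $n+1$ with
$$
\|bv_n\|_p\le\|v_n\|_2=1,\qquad \|Uv_n\|_2\ge\delta .
$$
The $v_n$ are disjointly supported, so $\|\sum a_nv_n\|=(\sum|a_n|^2)^{1/2}$. They are therefore an orthonormal basis of a Hilbert space $H\subseteq X$. As an operator from $H$ to $\ell_2(\mathbb N^2)$, $U$ is not compact. A non-compact operator between Hilbert spaces is bounded below on an infinite-dimensional subspace. Since $\|Ux\|\ge\|Ux\|_2$, the operator $U$ is not strictly singular, a contradiction. $\blacksquare$

## Appendix: proof of (R)

The result and the construction are Rosenthal's [9], and the argument is standard. For Khintchine's inequality and the Riesz–Thorin theorem see, for example, [4].

Let $p>2$ and $\mu_n=b_n^{-2p/(p-2)}$. Take independent random variables $f_{n,j}$ on $(0,1)$, equal to $\pm\mu_n^{-1/2}$ with probability $\mu_n/2$ each, and to $0$ otherwise. They are orthonormal in $L_2$, and
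$$
\|f_{n,j}\|_{L_1}=\mu_n^{1/2},\qquad \|f_{n,j}\|_{L_p}^p=\mu_n^{1-p/2}=b_n^p .
$$
Put $Qf=(\int ff_{n,j})_{n,j}$ and $Vx=\sum x_{n,j}f_{n,j}$. Then $QVx=x$ for finitely supported $x$, and such $x$ are dense in $X$. It suffices to show that $Q:L_p\to X$ and $V:X\to L_p$ are bounded.

*The map $Q$.* Bessel's inequality gives $\|Qf\|_2\le\|f\|_{L_2}\le\|f\|_{L_p}$. Let $\mu$ be the measure on $\mathbb N^2$ with mass $\mu_n$ at $(n,j)$. The map $f\mapsto(\mu_n^{-1/2}\int ff_{n,j})$ is a contraction from $L_2$ to $L_2(\mu)$ and from $L_\infty$ to $L_\infty(\mu)$, also for complex $f$. By Riesz–Thorin it is a contraction from $L_p$ to $L_p(\mu)$. This says that $\|bQf\|_p\le\|f\|_{L_p}$.

*The map $V$.* Let $x$ be finitely supported with $\|x\|\le1$, and list the nonzero terms $x_{n,j}f_{n,j}$ as $g_1,\dots,g_k$. Then $\sum\mathbb E|g_i|^2\le1$ and $\sum\mathbb E|g_i|^p\le1$. Put
$$
s=\Big(\sum_l|g_l|^2\Big)^{1/2},\qquad s_i=\Big(\sum_{l\neq i}|g_l|^2\Big)^{1/2}.
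$$
We have $s_i\le s\le2\max\{|g_i|,s_i\}$, and $s_i$ is independent of $g_i$. Hence
$$
\|s\|_{L_p}^p=\sum_i\mathbb E\big(|g_i|^2s^{p-2}\big)
\le2^{p-2}\sum_i\big(\mathbb E|g_i|^p+\mathbb E|g_i|^2\,\mathbb E s_i^{p-2}\big)
\le2^{p-2}\big(1+\|s\|_{L_p}^{p-2}\big).
$$
It follows that $\|s\|_{L_p}\le2^{(p-1)/2}$. The $g_i$ are independent and symmetric, so Khintchine's inequality gives
$$
\|Vx\|_{L_p}^p=\operatorname*{Ave}_\varepsilon\,\mathbb E\Big|\sum_i\varepsilon_ig_i\Big|^p\le K_p^p\,\|s\|_{L_p}^p,
$$
where $K_p$ depends only on $p$. $\blacksquare$
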